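\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CW}{\operatorname{CW}}
\newcommand{\AR}{\widetilde{\mathrm{R}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mm}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\hat\omega}

\title{A Short Proof of the Barriers\\ for Rectangular Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Christandl, Le Gall, Lysikov and Zuiddam proved a limit on the upper bounds for the rectangular matrix multiplication exponent $\omega(p)$ that a fixed intermediate tensor can give. We prove their theorem in a few lines, for all real $p\ge0$ and all adequate tensor parameters, including the catalytic term. We then derive the explicit barriers from one lemma of linear algebra, which replaces the theory of support functionals. For the Coppersmith--Winograd tensors $\CW_q$ this shows, without numerical optimisation, that the exponent $1+p$ is out of reach for every $p$, and it gives the barrier for the dual exponent in closed form. The largest value of that barrier for $q\ge2$ is $3-\frac32\log_23=0.62255\ldots$, which corrects the numerically obtained figure $0.6218$.

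\tableofcontents

\section{Introduction}

How fast can an algorithm for rectangular matrix multiplication be, if it is built from the powers of a single tensor?

For real $p\ge0$, let $\omega(p)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times\lceil n^p\rceil$ matrix. The sizes of the matrices force $\omega(p)\ge\max(2,1+p)$. The square exponent is $\omega=\omega(1)$, and the \emph{dual exponent} $\alpha$ is the largest $p$ with $\omega(p)=2$. For over thirty years the best bounds came from the Coppersmith--Winograd tensors \cite{CW90}, which led to $\alpha>0.321334$ \cite{WXXZ24}. The recent bounds $\omega\le9/4$ \cite{OAI26} and $\alpha\ge1/2$ \cite{Uzn26,AvdBZ26} use polynomial multiplication tensors of growing size instead.

Christandl, Le Gall, Lysikov and Zuiddam \cite{CLLZ} quantified what is lost by staying with one tensor. The purpose of this paper is to give a simpler proof of their result.

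\subsection{Which algorithms does the barrier concern?}

Write $\mm{n,n,m}$ for the tensor of $n\times n$ by $n\times m$ matrix multiplication. The algorithms in question extract $s$ independent matrix products from a power of an \emph{intermediate tensor} $T$:
\begin{equation}\label{eq:red}
\mm{n,n,m}^{\oplus s}\le T^{\otimes k},\qquad m\ge n^p.
\end{equation}
If the asymptotic rank $\AR(T)$ is at most $r$, then the asymptotic sum inequality \cite{LR83} turns \eqref{eq:red} into the bound $\omega(p)\le k\log_nr-\log_ns$. A \emph{barrier} for $T$ is a lower bound on every number that arises in this way.

\subsection{Earlier barriers}

Ambainis, Filmus and Le Gall \cite{AFLG15} found the first barrier, for versions of the laser method. Blasiak et al.\ \cite{BCC17} used slice rank to limit the group-theoretic approach. Alman and Vassilevska Williams \cite{AW18a,AW18b} treated monomial degenerations, and also considered rectangular matrices. Arbitrary degenerations were handled in the square case by Alman \cite{Alm21} and by Christandl, Vrana and Zuiddam \cite{CVZ21}.

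The rectangular barrier of \cite{CLLZ} has two layers. The first is a theorem about an axiomatic class of \emph{adequate} tensor parameters. The second substitutes Strassen's support functionals \cite{Str91} into that theorem and evaluates them by computer. Christandl, Lysikov and Zuiddam \cite{CLZ} later related these functionals to weighted slice rank by a minimax argument. We know of no shorter published proof of the barrier than the one in \cite{CLLZ}.

\subsection{A new proof of the barriers}

\subsubsection{The barrier in terms of tensor parameters}

Here is the main theorem of \cite{CLLZ}. Definitions are in Section~\ref{sec:barriers}, and logarithms are binary unless a base is shown.

\begin{theorem}[{\cite[Theorems 1.1, 3.10 and 3.15]{CLLZ}}]\label{thm:main}
Let $p\ge0$, let $T$ be a tensor, let $F$ be adequate, and put
\[
\lambda=\log\bigl(F(\mm{2,1,1})\,F(\mm{1,2,1})\,F(\mm{1,1,2})^p\bigr),
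\qquad
\rho=\frac{\log\AR(T)}{\log F(T)}.
\]
Every upper bound on $\omega(p)$ obtained by a $T$-method or an asymptotic $T$-method is at least $\rho\lambda$. If the method is $\kappa$-catalytic, the bound is at least $\rho\lambda+\kappa(\rho-1)$.
\end{theorem}

The principle of evaluating $F$ on both sides of \eqref{eq:red} comes from \cite{CVZ21,CLLZ}, and the introduction of \cite{CLLZ} illustrates it for $p=3$ and $s=1$. To reach real $p$, the full proof there extends $F$ to virtual tensors $\mm{2,2,2^p}$. Their consistency, monotonicity, continuity and evaluation take five lemmas and a corollary. The $s$ summands are then handled by a comparison of fractions, carried out for each of three kinds of method.

Two observations replace all of this. First, the value of $F$ at $\mm{n,n,m}$ is never needed. It suffices to evaluate $F$ at a subtensor whose sides are powers of two, where the axioms give the value directly. Second, raising the resulting inequality to the power $\rho$ gives the plain and the catalytic barrier together.

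\subsubsection{The barrier in numbers}

Theorem~\ref{thm:main} says something concrete only once an adequate $F$ is available. In \cite{CLLZ} this is imported from \cite{Str91}: the support functionals are monotone, submultiplicative and additive, and their values on matrix multiplication are known. We obtain the same barriers directly, by counting variables. For the Coppersmith--Winograd tensors the outcome is as follows.

\begin{theorem}\label{thm:cw}
Let $q\ge1$ and $p\ge0$. Over any field, let $\val$ be a bound on $\omega(p)$ obtained by degenerations from powers of $\CW_q$.
\begin{enumerate}[label=\upshape(\alph*)]
\item We have $\val>1+p$.
\item If $\val\le2$, then
\[
p\le\alpha_q:=\log_{q+2}\frac{(1+qv_q+v_q^2)^2}{v_q}-1,
\qquad\text{where } v_q=\frac{\sqrt{q^2+12}-q}{6}.
\]
\end{enumerate}
\end{theorem}

For $q\ge3$ we have $\alpha_q<0.603$, while $\alpha_2=0.62255\ldots$ and $\alpha_1=0.64067\ldots$. The figure $0.6218$ stated in \cite{CLLZ} is the result of a floating-point computation for $q=2$, the smallest $q$ tabulated there. We do not prove that figure for $q\le2$. In Section~\ref{sec:values} we show that the optimisation problem behind it cannot give less than $\alpha_q$. The figure $0.625$ in the first version of \cite{CLLZ} is valid for all $q\ge2$.

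The counting argument adapts known ideas. Lemma~\ref{lem:cover} is a form of the semistability of matrix multiplication, whose connection with slice decompositions is developed in \cite{BCC17,CLZ}. Its proof is the leading-term argument of Sawin and Tao \cite{ST16}, applied to a support that is tight in Strassen's sense \cite{Str91}. We run it over $\FF(\eps)$, so that degenerations need no separate treatment; compare \cite{Alm21}. Counting variables of low degree with a generating function goes back to Ellenberg and Gijswijt \cite{EG17}, and related counts appear in \cite{BCC17,AW18b,Alm21}.

\subsection{Plan of the paper}

Section~\ref{sec:algs} fixes notation. Section~\ref{sec:barriers} proves Theorem~\ref{thm:main} and its versions for mixed methods and for the dual exponent. Section~\ref{sec:explicit} derives the explicit barriers and Theorem~\ref{thm:cw}.

\section{Tensors and rectangular algorithms}\label{sec:algs}

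Fix a field $\FF$. A tensor is a trilinear form $T=\sum t_{abc}\,x_ay_bz_c$ over $\FF$. Its three groups of variables are its \emph{legs}, and $\supp T$ is the set of triples $(a,b,c)$ with $t_{abc}\ne0$. We write $\oplus$ for the direct sum and $\otimes$ for the Kronecker product. The matrix multiplication tensors are
\[
\mm{n_1,n_2,n_3}=\sum_{i\le n_1}\sum_{j\le n_2}\sum_{l\le n_3}x_{ij}y_{jl}z_{li},
\]
and their parameters multiply under $\otimes$. If $\mathrm R$ denotes tensor rank, then $\AR(T)=\lim_k\mathrm R(T^{\otimes k})^{1/k}$, and $\omega(p)$ is the infimum of all $b$ with $\mathrm R(\mm{n,n,\lceil n^p\rceil})=O(n^b)$.

\subsubsection*{Reductions}

A tensor $M$ is a \emph{degeneration} of $S$ if
\begin{equation}\label{eq:deg}
S(Ax,By,Cz)=M(x,y,z)+\eps E(x,y,z)
\end{equation}
for some matrices $A,B,C$ over $\FF(\eps)$ and some trilinear form $E$ over $\FF[\eps]$. It is a \emph{restriction} if $A,B,C$ can be taken over $\FF$. Both notions have a \emph{monomial} version, in which the matrices have at most one nonzero entry per row and column.

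The symbol $\le$ may denote any one of these four reductions. Each is transitive, is compatible with $\otimes$, and allows setting variables to zero. Degeneration contains the other three.

\subsubsection*{The Coppersmith--Winograd tensors}

These are the tensors
\[
\CW_q=x_0y_0z_{q+1}+x_0y_{q+1}z_0+x_{q+1}y_0z_0+\sum_{i=1}^q(x_0y_iz_i+x_iy_0z_i+x_iy_iz_0),
\]
and $\AR(\CW_q)=q+2$ \cite{CW90}. Give the index $0$ degree $0$, the indices $1,\dots,q$ degree $1$, and the index $q+1$ degree $2$. Then every monomial of $\CW_q$ has total degree $2$. This is the only feature of the support that our barrier uses.

\section{Proof of the barriers}\label{sec:barriers}

\subsection{Adequate parameters}

\begin{definition}[\cite{CLLZ}]
A map $F$ from tensors to nonnegative reals is \emph{adequate} if
\begin{enumerate}[label=(\roman*),nosep]
\item $F(S)\le F(T)$ whenever $S\le T$;
\item $F(S\otimes T)\le F(S)F(T)$, for all $S$ and $T$;
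\item $F(S\otimes T)=F(S)F(T)$ when $S$ and $T$ are matrix multiplication tensors;
\item $F(T^{\oplus s})=sF(T)$;
\item $F(T)\le\AR(T)$.
\end{enumerate}
\end{definition}

Put $f_1=F(\mm{2,1,1})$, $f_2=F(\mm{1,2,1})$ and $f_3=F(\mm{1,1,2})$. We assume $f_1f_2f_3>0$ and $F(T)>1$, so that $\lambda$ and $\rho$ in Theorem~\ref{thm:main} are defined.

\subsection{Barriers for $T$-methods}

\begin{definition}[\cite{CLLZ}]\label{def:method}
An \emph{asymptotic $T$-method} for $\omega(p)$ consists of a number $r\ge\AR(T)$ and a sequence of reductions $\mm{n,n,m}^{\oplus s}\le T^{\otimes k}$ in which $n\to\infty$ and $m\ge n^{p-o(1)}$. The bound it obtains is
\[
\val=\liminf\,(k\log_nr-\log_ns).
\]
It is \emph{$\kappa$-catalytic} if $s=\Omega(n^\kappa)$. In particular, every method is $0$-catalytic.
\end{definition}

A plain \emph{$T$-method} is any set of reductions \eqref{eq:red} with $n\ge2$, and it obtains the infimum of the numbers $k\log_nr-\log_ns$. The tensor powers of a single reduction form an asymptotic method that obtains exactly this number. A catalytic plain method is required in \cite{CLLZ} to obtain its bound as a lower limit with $n\to\infty$, so it is already asymptotic. Hence it suffices to treat asymptotic methods.

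\begin{lemma}\label{lem:rescale}
Let $\rho\ge1$ and $\lambda$ be real numbers. If the reductions of a $\kappa$-catalytic method satisfy $(s\,n^{\lambda-o(1)})^\rho\le r^k$, then $\val\ge\rho\lambda+\kappa(\rho-1)$.
\end{lemma}

\begin{proof}
Dividing by $s$ and taking logarithms gives $k\log_nr-\log_ns\ge\rho\lambda+(\rho-1)\log_ns-o(1)$, and $\log_ns\ge\kappa-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each reduction let $i=\lfloor\log n\rfloor$ and $j=\lfloor\min(\log m,\,p\log n)\rfloor$. Then $2^i\le n$ and $2^j\le m$, while $i=(1-o(1))\log n$ and $j=(p-o(1))\log n$. By (iii), (iv) and (i),
\begin{equation}\label{eq:round}
s\,n^{\lambda-o(1)}=s\,(f_1f_2)^if_3^{\,j}=F\bigl(\mm{2^i,2^i,2^j}^{\oplus s}\bigr)\le F\bigl(\mm{n,n,m}^{\oplus s}\bigr).
\end{equation}
By (i) and (ii), the right-hand side is at most $F(T)^k$. Its $\rho$th power is therefore at most $\AR(T)^k\le r^k$. Since $\rho\ge1$ by (v), Lemma~\ref{lem:rescale} applies.
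\end{proof}

\subsection{Barriers for mixed methods}

Coppersmith \cite{Cop97} multiplies powers of two different tensors. To cover such constructions, replace $T^{\otimes k}$ in Definition~\ref{def:method} by the terms $T_k$ of any sequence of tensors, and require $r\ge R:=\limsup_k\AR(T_k)^{1/k}$. The result is a \emph{mixed method}. Put $f=\limsup_kF(T_k)^{1/k}$, and assume $f>1$. By (v) we have $f\le R$.

\begin{corollary}[{\cite[Theorem 3.21]{CLLZ}}]
An upper bound $\val$ on $\omega(p)$ obtained by a $\kappa$-catalytic mixed method satisfies $\val\ge\rho\lambda+\kappa(\rho-1)$, where $\rho=\log R/\log f$.
\end{corollary}

\begin{proof}
Suppose $\rho>1$, and take $1\le\rho'<\rho$. Then $F(T_k)^{\rho'}\le Cr^k$ for a constant $C$ and all $k$. As $C=n^{o(1)}$, inequality \eqref{eq:round} and Lemma~\ref{lem:rescale} give the claim with $\rho'$ in place of $\rho$. Now let $\rho'\to\rho$. If $\rho=1$, it suffices to show $\omega(p)\ge\lambda$. This follows from (v) and \eqref{eq:round} with $s=1$ and $m=\lceil n^p\rceil$.
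\end{proof}

\subsection{Barriers for the dual exponent}

A method proves $\alpha\ge p$ when it obtains the bound $2$ on $\omega(p)$.

\begin{corollary}[{\cite[Theorem 1.2]{CLLZ}}]
If an asymptotic $T$-method proves $\alpha\ge p$, then every adequate $F$ with $f_3\ne1$ satisfies
\[
p\le\frac{2\log F(T)}{\log\AR(T)\,\log f_3}-\frac{\log F(\mm{2,2,1})}{\log f_3}.
\]
\end{corollary}

\begin{proof}
By (i) and (iii), $f_3\ge F(\mm{1,1,1})=1$ and $f_1f_2=F(\mm{2,2,1})$. Solve $\rho\lambda\le2$ for $p$.
\end{proof}

\section{Explicit computation of barriers}\label{sec:explicit}

We now verify the hypothesis of Lemma~\ref{lem:rescale} directly, without constructing an adequate parameter. In this section the reductions are arbitrary degenerations.

\subsection{Covering the support}

The tensor $M=\mm{n,n,m}^{\oplus s}$ has $N_1=sn^2$ variables in its first leg and $N_2=N_3=snm$ in each of the other two.

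\begin{lemma}\label{lem:cover}
Let $M$ be a degeneration of $S$. Suppose that $c_1,c_2,c_3$ variables are marked in the three legs of $S$, and that every monomial of $S$ contains a marked variable. Then
\[
\frac{c_1}{N_1}+\frac{c_2}{N_2}+\frac{c_3}{N_3}\ge1.
\]
\end{lemma}

\begin{proof}
Write $M=\sum x_{hij}y_{hjl}z_{hli}$, where $h$ numbers the summands. Give the variables weights in the lexicographically ordered group $\mathbb Z^4$:
\[
x_{hij}\mapsto(h,i,-j,0),\qquad y_{hjl}\mapsto(h,0,j,-l),\qquad z_{hli}\mapsto(-2h,-i,0,l).
\]
The weights within a leg are distinct, and every monomial of $M$ has total weight zero.

Take $A,B,C$ as in \eqref{eq:deg}. Let $U_1\subseteq\FF(\eps)^{N_1}$ be the space of vectors $x$ such that $Ax$ vanishes at the marked variables, and define $U_2$ and $U_3$ from $B$ and $C$ in the same way. Then $\dim U_t\ge N_t-c_t$, and $M+\eps E$ vanishes on $U_1\times U_2\times U_3$.

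Any nonzero vector $w$ over $\FF(\eps)$ can be scaled to have polynomial entries with $w(0)\ne0$. Call the heaviest variable at which $w(0)$ is nonzero the \emph{pivot} of $w$. Let $L_t$ be the set of pivots of nonzero vectors in $U_t$. No nonzero vector of $U_t$ vanishes on $L_t$, so $|L_t|\ge\dim U_t\ge N_t-c_t$.

Suppose that some monomial of $M$ consists of the pivots of scaled vectors $x\in U_1$, $y\in U_2$ and $z\in U_3$. Setting $\eps=0$ gives $M(x(0),y(0),z(0))=0$. A monomial that is nonzero at this point uses variables no heavier than the three pivots. Its total weight is zero, like theirs, so it uses exactly the pivots. The sum therefore has exactly one nonzero term, a contradiction.

So every monomial of $M$ contains a variable outside $L_1\cup L_2\cup L_3$. Leg $t$ has at most $c_t$ such variables, and each occurs in a fraction $1/N_t$ of the monomials.
\end{proof}

\subsection{Barriers from distributions on the variables}

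\begin{theorem}\label{thm:weights}
Let $\theta=(\theta_1,\theta_2,\theta_3)$ be a probability vector, and let $\mu_1,\mu_2,\mu_3$ be probability distributions on the three legs of $T$. Suppose that $1<Z\le\AR(T)$ and, with $0^0=1$,
\begin{equation}\label{eq:cert}
\mu_1(a)^{\theta_1}\mu_2(b)^{\theta_2}\mu_3(c)^{\theta_3}\ge1/Z\qquad\text{for all }(a,b,c)\in\supp T.
\end{equation}
Then every $\kappa$-catalytic asymptotic $T$-method has $\val\ge\rho\lambda+\kappa(\rho-1)$, where now
\[
\lambda=2\theta_1+(1+p)(\theta_2+\theta_3),\qquad\rho=\frac{\log\AR(T)}{\log Z}.
\]
\end{theorem}

\begin{proof}
Let $M$ be a degeneration of $T^{\otimes k}$. The product distributions $\mu_t^{\otimes k}$ satisfy \eqref{eq:cert} for $T^{\otimes k}$, with $Z^k$ in place of $Z$. In leg $t$, mark the variables of probability greater than $3/N_t$. There are fewer than $N_t/3$ of them, so by Lemma~\ref{lem:cover} some monomial has no marked variable. Applied to this monomial, \eqref{eq:cert} gives $Z^{-k}\le\prod_t(3/N_t)^{\theta_t}$, that is,
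\[
s\,n^{2\theta_1}(nm)^{\theta_2+\theta_3}\le3Z^k.
\]
Hence $(s\,n^{\lambda-o(1)})^\rho\le r^k$, and Lemma~\ref{lem:rescale} applies.
\end{proof}

\begin{remark}\label{rem:support}
Theorem~\ref{thm:weights} contains every barrier that \cite[Section~4]{CLLZ} obtains from the support functionals. For a distribution $P$ on $\supp T$ with marginals $P_t$, put $\Phi(P)=\sum_t\theta_tH(P_t)$, where $H$ is Shannon entropy. The support functional $\zeta^\theta(T)$ is the minimum of $\max_P2^{\Phi(P)}$ over all choices of bases. Fix optimal bases and an optimal $P$. The derivative of $\Phi$ at $P$ towards the point mass at $(a_1,a_2,a_3)\in\supp T$ is
\[
-\sum_{t:\,\theta_t>0}\theta_t\log P_t(a_t)-\Phi(P),
\]
and it cannot be positive. This optimality condition, familiar from \cite{Str91}, is \eqref{eq:cert} with $\mu_t=P_t$ and $Z=\zeta^\theta(T)$. Finally, in suitable bases no leg of $T$ uses more variables than its flattening rank, so $\zeta^\theta(T)\le\AR(T)$.
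\end{remark}

\subsection{Barriers for $\CW_q$}

Put $Q=q+2$ and $g(t)=1+qt+t^2$. Choose $0<\eta<1$ and $u,v>0$ with $u^\eta=v^{(1-\eta)/2}$, and take
\[
\theta=\Bigl(\eta,\frac{1-\eta}2,\frac{1-\eta}2\Bigr),\qquad
\mu_1(a)=\frac{u^{\deg a}}{g(u)},\qquad
\mu_2(a)=\mu_3(a)=\frac{v^{\deg a}}{g(v)}.
\]
Every monomial of $\CW_q$ has degree $2$, so \eqref{eq:cert} holds with equality for
\begin{equation}\label{eq:Z}
Z=\frac{g(u)^\eta g(v)^{1-\eta}}{u^{2\eta}}
=g(u)^\eta\Bigl(\frac{g(v)}v\Bigr)^{1-\eta}
=\Bigl(\frac{g(u)}u\Bigr)^\eta\Bigl(\frac{g(v)}{\sqrt v}\Bigr)^{1-\eta}.
\end{equation}
All the probabilities are less than $1$, so $Z>1$. Theorem~\ref{thm:weights} gives
\begin{equation}\label{eq:cw}
\val\,\log_QZ\ge2\eta+(1+p)(1-\eta).
\end{equation}
(If $Z>Q$, this follows from the case $u=v=1$, in which $Z=Q$.) The two parts of Theorem~\ref{thm:cw} are the limits $\eta\to0$ and $\eta\to1$ of \eqref{eq:cw}. Both use that $g(t)/t=Q+(t-1)^2/t$.

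\begin{proof}[Proof of Theorem~\ref{thm:cw}]
(a) Suppose $\val\le1+p$. Fix $u$ and let $\eta\to0$. Then $v=1+O(\eta)$, so the second form of $Z$ in \eqref{eq:Z} gives
\[
\log_QZ=\eta\log_Qg(u)+1-\eta+O(\eta^2).
\]
Substituting in \eqref{eq:cw} and comparing terms of order $\eta$ yields $(1+p)\log_Qg(u)\ge2$. This fails for small $u$, because $g(0)=1$.

(b) Suppose $\val\le2$. Fix $v$ and let $\delta=1-\eta\to0$. Then $u=1+O(\delta)$, so the third form of $Z$ gives
\[
\log_QZ=1-\delta+\delta\log_Q\bigl(g(v)/\sqrt v\bigr)+O(\delta^2).
\]
Substituting in \eqref{eq:cw} yields $1+p\le\log_Q(g(v)^2/v)$. The right-hand side is smallest when $3v^2+qv=1$, that is, at $v=v_q$.
\end{proof}

\subsection{Explicit values}\label{sec:values}

Inequality \eqref{eq:cw} can be checked on a calculator. For $q=6$ and $p=2$, the choice $\eta=0.136$, $u=0.096$ gives $v=0.47819\ldots$ and $\ln Z=1.918700\ldots$. Hence $\val>3.1039$, in agreement with \cite[Table~1]{CLLZ}.

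Table~\ref{tab:alpha} lists $\alpha_q$ for small $q$. For $q=2$ we have $v_2=1/3$, and so
\[
\alpha_2=\log_4\tfrac{256}{27}-1=3-\tfrac32\log3.
\]
For $q\ge8$, the choice $v=1/(q+1)$ has $g(v)<2$, which gives $\alpha_q<\log_Q4<0.603$. Thus $\alpha_2$ is the largest value for $q\ge2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccccc}
\toprule
$q$&1&2&3&4&5&6&7&8\\
\midrule
$\alpha_q$&0.64068&0.62256&0.59981&0.57799&0.55831&0.54086&0.52541&0.51169\\
\cite[Table 3]{CLLZ}&--&0.6218&0.5998&0.5777&0.5583&0.5408&0.5259&0.5129\\
\bottomrule
\end{tabular}
\caption{The barrier $\alpha_q$ for the dual exponent, rounded up, and the earlier numerical values.}
\label{tab:alpha}
\end{table}

\begin{remark}
The differences in Table~\ref{tab:alpha} are not a loss in our argument. The last row was obtained by evaluating
\begin{equation}\label{eq:opt}
\frac{2\max_P\Phi(P)}{(1-\theta_1)\log Q}-\frac{1+\theta_1}{1-\theta_1},
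\end{equation}
where $P$ ranges over the distributions on $\supp\CW_q$. We claim that \eqref{eq:opt} is at least $\alpha_q$ for every $\theta$ with $\theta_1<1$.

Write $v=v_q$ and $g=g(v)$. Then $qv+2v^2=g/2$, and $g/v=2q+4v<2Q$. For $1\le i\le q$, define
\begin{gather*}
P(i,i,0)=P(i,0,i)=\frac1{2Q},\qquad P(0,i,i)=\frac vg-\frac1{2Q},\\
P(q+1,0,0)=\frac1Q,\qquad P(0,q+1,0)=P(0,0,q+1)=\frac{v^2}g.
\end{gather*}
This is a probability distribution. Its first marginal is uniform, and the other two are $(1,v,\dots,v,v^2)/g$, with entropy $\log g-\frac12\log v$. Substituting this $P$ in \eqref{eq:opt} gives exactly $\alpha_q$. For $q=2$ the two nonuniform marginals are $(9,3,3,1)/16$.

The program in \cite{CLLZ} uses $1-\theta_1=10^{-6}$, which magnifies any solver error about a million times. This presumably explains the discrepancies.
\end{remark}

\begin{remark}
Any barrier below $\alpha_2$ for $\CW_2$ over $\mathbb C$ would settle an open problem. A change of basis gives $\CW_2\cong W^{\otimes2}$, where $W=x_1y_0z_0+x_0y_1z_0+x_0y_0z_1$. The quantum functionals $F^\theta$ of \cite{CVZ23} are multiplicative, and $F^\theta(\mm{n,n,m})=n^{2\theta_1}(nm)^{\theta_2+\theta_3}$. Rescaling $W$ to have squared coefficients $\frac12,\frac14,\frac14$ shows, from their definition, that
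\[
\log F^\theta(\CW_2)\ge2\theta_1+(1+\alpha_2)(\theta_2+\theta_3).
\]
It is not known whether these functionals make up the whole asymptotic spectrum; see \cite{VZ26}. If they do, Strassen's duality theorem \cite{Str88} gives
\[
\mm{2^b,2^b,2^a}^{\otimes N}\le\CW_2^{\otimes(bN+o(N))}\qquad\text{whenever }a/b<\alpha_2,
\]
and this is an asymptotic $\CW_2$-method proving $\alpha\ge a/b$. A proof of the figure $0.6218$ would therefore establish the existence of a new spectral point.
\end{remark}

\end{document}
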